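\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fb}{\overline{\mathbb{F}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\Mat}{M}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\car}{char}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
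\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}

\title{Sums and products of similarity classes\\ over an infinite field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $C_1,\dots,C_k$ be similarity classes of matrices over an infinite field $\F$. The Deligne--Simpson problem asks for an absolutely irreducible tuple of matrices $A_i\in C_i$ with product $I$, or with sum $0$. We determine when a solution over $\Fb$ implies a solution over $\F$, with no assumption on the eigenvalues or on the Jordan forms. In the non-rigid case it always does. In the rigid case the only obstruction is one quaternion algebra. For sums, imperfect fields of characteristic $2$ and $3$ are excluded.

We deduce a Hasse principle, the unirationality of the variety of irreducible solutions in the non-rigid case in characteristic $0$, and criteria for the existence of possibly reducible solutions.
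\end{abstract}

\noindent\emph{AMS Classification:} 15A24; 14G05; 14H40; 16K50.

\noindent\emph{Keywords:} Deligne--Simpson problem, quadratic matrices, quaternion algebras, spectral curves, rational points.

\section{Introduction}

\subsection{Basic notation and concepts}

Throughout, $\F$ is a field, $\Fb$ is an algebraic closure of $\F$, and $\bC=(C_1,\dots,C_k)$ is a tuple of similarity classes of $\Mat_n(\F)$. We treat two equations in parallel:
$$A_1+\cdots+A_k=0\quad\text{(\textbf{sums})},\qquad\qquad A_1\cdots A_k=I\quad\text{(\textbf{products})}.$$
For products, the classes consist of invertible matrices. Appending the class $\{0\}$ or $\{I\}$ is harmless, so we assume $k\geq3$.

A \textbf{solution} is a tuple of square matrices that satisfies the equation. It is a \textbf{$\bC$-solution} if $A_i$ is similar to the members of $C_i$ for all $i$. It is \textbf{irreducible} if the $A_i$ have no common nontrivial invariant subspace over an algebraic closure.

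Let $n_j(A,\xi)$ be the number of Jordan cells of $A$ of size at least $j$ for the eigenvalue $\xi$. An \textbf{index} is a triple $\iota=(i,\xi,j)$, where $\xi\in\Fb$ is an eigenvalue of $C_i$ and $j\geq 1$ is at most the multiplicity of $\xi$ in the minimal polynomial of $C_i$. Let $\Lambda$ be the lattice of all integer vectors $\beta=(d;(m_\iota))$ such that $\sum_{\xi,j}m_{i,\xi,j}=d$ for every $i$. We set
$$g(\beta):=1+\frac12\Bigl((k-2)d^2-\sum_\iota m_\iota^2\Bigr).$$
Let $(A_i)$ be a tuple of $d\times d$ matrices in which each $A_i$ is annihilated by the minimal polynomial of $C_i$. Its \textbf{type} is the vector $(d;(n_j(A_i,\xi)))\in\Lambda$. The type determines the similarity classes, and it is additive under direct sums. We write $\alpha$ for the type of $\bC$, and $g:=g(\alpha)$. We call $\bC$ \textbf{rigid} if $g=0$.

An \textbf{internal root} is a vector of $\Lambda$ with $d=0$ whose only nonzero entries are $-1$ at some index $(i,\xi,j)$ and $1$ at $(i,\xi,j+1)$.

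\subsection{The problem over an algebraically closed field}

The Deligne--Simpson problem asks when an irreducible $\bC$-solution exists. It was studied by Simpson \cite{Simpson}, Katz \cite{Katz} and Kostov \cite{Kostov}, and its answer is phrased in terms of roots.

For each $i$, order the indices $(i,\xi,j)$ so that the entries of $\alpha$ are non-increasing and $(i,\xi,j)$ precedes $(i,\xi,j+1)$. Let $\epsilon_0$ be the vector with $d=1$ whose entry is $1$ at the first index of each class, and $0$ elsewhere. Consider also the vectors with $d=0$ whose only nonzero entries are $-1$ and $1$ at two consecutive indices of one class. With the quadratic form $1-g(\cdot)$, these vectors and $\epsilon_0$ are the simple roots of a Kac--Moody root system with a star-shaped diagram.

Let $R$ be the set of positive roots such that $\sum m_{i,\xi,j}\,\xi=0$ for sums, and $\prod\xi^{m_{i,\xi,j}}=1$ for products. It contains the internal roots. Let $\Sigma$ be the set of all $\beta\in R$ such that $g(\beta)>\sum_s g(\beta_s)$ whenever $\beta=\sum_s\beta_s$ is a sum of two or more elements of $R$.

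\begin{theo}[Known criterion]\label{known}
For products, assume that $\car(\F)=0$. A nonzero type $\beta$ is the type of an irreducible solution over $\Fb$ if and only if $\beta\in\Sigma$.
\end{theo}

For sums, this is due to Crawley-Boevey \cite[Theorem 1]{CB03}. For products it is stated over $\C$, and it extends to characteristic $0$ by the Lefschetz principle. Sufficiency is due to Crawley-Boevey and Shaw \cite[Theorem 1.1]{CBS}. Necessity was proved recently by Crawley-Boevey and Hubery \cite[Theorem 1.1]{CBH} and by Shu \cite{Shu25}; see also Hennecart \cite{Hen}. Over $\C$, Crawley-Boevey \cite{CB04} also decided when a solution exists in the closures of the classes.

\subsection{The problem over other fields}

When $\F$ is not algebraically closed, new obstructions appear. De Seguins Pazzis \cite{dSP} classified, over every field, the sums of two matrices annihilated by given quadratic polynomials, as well as the invertible products of two such matrices. He found matrices that decompose over $\Fb$ but not over $\F$, the obstruction being a quaternion algebra. His method relies on a central element in the algebra generated by two quadratic elements, and it has no counterpart for general classes.

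Other known results include the factorization theorems of Sourour \cite{Sourour} and Lev \cite{Lev}, which require eigenvalues in $\F$. For rigid classes, a standard descent argument produces an obstruction in the Brauer group; Radchenko and Rodriguez Villegas \cite{RRV} study it for Goursat's systems of rank four. For non-rigid classes, the question is whether certain varieties of arbitrarily large dimension have a rational point. To our knowledge, no general answer was known, even over $\mathbb{Q}$.

\subsection{Statement of the results}

Our main result says that the obstruction found in \cite{dSP} is a feature of rigidity, and that nothing worse ever happens.

\begin{theo}\label{main}
Let $\F$ be infinite. For sums, assume also that $\F$ is perfect if $\car(\F)\in\{2,3\}$. Suppose that there is an irreducible $\bC$-solution over $\Fb$.
\begin{enumerate}[(a)]
\item If $\bC$ is not rigid, there are infinitely many pairwise non-conjugate irreducible $\bC$-solutions over $\F$.
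\item If $\bC$ is rigid, there is a quaternion algebra $\cH$ over $\F$ with the following property: a $\bC$-solution exists over an extension $\F'$ of $\F$ if and only if $\F'$ splits $\cH$. Every such solution is irreducible. Moreover, $\cH$ is split whenever $\dim\Ker r(A)$ is odd for some $r\in\F[t]$ and some $A\in C_1\cup\dots\cup C_k$.
\end{enumerate}
\end{theo}

The main point is (a). The algebra in (b) is explicit: its conic is the normalization of a plane curve whose equation is found by solving a linear system. Together, Theorems \ref{known} and \ref{main} solve both forms of the Deligne--Simpson problem over every field of characteristic $0$.

\begin{cor}\label{hasse}
\begin{enumerate}[(a)]
\item Over a number field, an irreducible $\bC$-solution exists if and only if one exists over every completion.
\item Fix $n$ and $k$. For all but finitely many finite fields $\F$, every $\bC$ with an irreducible solution over $\Fb$ has one over $\F$.
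\end{enumerate}
\end{cor}

Let $X$ be the $\F$-variety of irreducible $\bC$-solutions.

\begin{theo}\label{unirat}
Let $\F$ be infinite, with $\car(\F)\notin\{2,3\}$ in the case of sums. If $X$ is nonempty and $\bC$ is not rigid, then $X$ has a geometrically irreducible component that is unirational over $\F$.
\end{theo}

The variety $X$ is geometrically irreducible for sums \cite[Theorem 1.2]{CB01}, and for products in characteristic $0$ \cite{Shu26}. In those cases, $X$ itself is thus unirational and $X(\F)$ is Zariski dense.

We turn to solutions that may be reducible. Let $\F$ be infinite and perfect. Its Galois group permutes the indices, and hence acts on $\Lambda$. Let $\beta$ be the type of an irreducible solution over $\Fb$. The classes of type $\beta$ are defined over the fixed field $\F_\beta$ of the stabilizer of $\beta$. Set $c_\beta:=2$ if they are rigid and their quaternion algebra over $\F_\beta$ is not split, and $c_\beta:=1$ otherwise. Let $\widehat\beta$ be $c_\beta$ times the sum of the Galois orbit of $\beta$.

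\begin{theo}\label{closure}
Let $\F$ be infinite and perfect. There is a solution over $\F$ with each $A_i$ in the Zariski closure of the class of $C_i$ over $\Fb$ if and only if $\alpha$ is a sum of internal roots and of vectors $\widehat\beta$, repetitions allowed.
\end{theo}

Semisimple classes are closed, so for them this decides whether $0\in C_1+\dots+C_k$, or whether $I\in C_1\cdots C_k$. For large classes, no arithmetic condition remains.

\begin{theo}\label{large}
Let $\car(\F)=0$, and let $\nu_i$ be the number of nonconstant invariant factors of $C_i$. Assume that
$$\sum_{i=1}^k(n-\nu_i)\geq2n.$$
Then a $\bC$-solution exists over $\F$ if and only if $\sum\tr C_i=0$ for sums, or $\prod\det C_i=1$ for products.
\end{theo}

This applies, for instance, to any three cyclic classes with $n\geq3$. Applied to direct sums of $n/2$ copies of a companion matrix, it gives the following.

\begin{cor}
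Let $\car(\F)=0$, let $n$ be even, and let $p_1,\dots,p_s\in\F[t]$ be monic of degree $2$. Let $M\in\Mat_n(\F)$. Assume that $s\geq4$, or that $s=3$ and $M$ has at most $n/2$ nonconstant invariant factors.
\begin{enumerate}[(a)]
\item If $\tr M=-\frac n2\sum p_i'(0)$, then $M=A_1+\dots+A_s$ for some $A_i\in\Mat_n(\F)$ with $p_i(A_i)=0$.
\item If $\det M=\prod p_i(0)^{n/2}\neq0$, then $M=A_1\cdots A_s$ for some $A_i\in\Mat_n(\F)$ with $p_i(A_i)=0$.
\end{enumerate}
\end{cor}

When the $p_i$ are irreducible, the conditions on the parity of $n$, on the trace and on the determinant are necessary. So the corollary then gives a complete classification for $s\geq4$.

We do not treat small finite fields, nor sums over imperfect fields of characteristic $2$ or $3$. Nor do we classify the reducible $\bC$-solutions beyond Theorems \ref{closure} and \ref{large}.

\subsection{An example}

Take $\F=\mathbb{R}$ and $n=2$. We look for matrices $A,B$ with $A^2=B^2=-I$ such that $A-B$ has characteristic polynomial $t^2-c$, where $c\notin\{-4,0\}$. This is a rigid problem. Its conic is
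$$\det(wI-xA-yB)=w^2+x^2+(c+2)xy+y^2=0,$$
which has no real point exactly when $-4<c<0$. This agrees with the table of real $(t^2+1,t^2+1)$-differences in \cite{dSP}. It also shows that $2n$ cannot be replaced with $2n-1$ in Theorem \ref{large}.

\subsection{Strategy, and structure of the article}

We encode a solution as a matrix polynomial, and hence as a sheaf on its spectral curve. The possible curves form an affine space of dimension $g$ which is defined over $\F$, even when no eigenvalue lies in $\F$. So one of them passes through $g$ general rational points of the plane. These points provide a line bundle over $\F$, and the line bundle provides a solution. If $g=0$ there is only one curve, and it is a conic.

Several ingredients are borrowed. The spectral correspondence is that of \cite{BNR}. Its version on blown-up ruled surfaces was developed by Rains \cite{Rains}, by Diaconescu, Donagi and Pantev \cite{DDP}, and by Lee and Lee \cite{LL}. Rains relates rigid equations to $(-2)$-curves, and he treats the additive problem and some multiplicative problems with three matrices. Lee and Lee read Jordan forms from integral spectral curves. Recovering a spectral curve from $g$ of its points is the idea behind separation of variables \cite{Skl}. Factoring a matrix polynomial along a splitting of its spectrum is classical \cite{GLR}. Our contribution is to carry out these constructions over $\F$, for arbitrary classes and for products of any length, and to extract rational solutions from them.

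Section \ref{prelim} contains preliminary results. Section \ref{surface} constructs the surface that carries the spectral curves. Irreducible solutions are studied in Section \ref{irred}, and reducible ones in Section \ref{red}.

\section{Preliminary results}\label{prelim}

\subsection{The linearized equation}

The facts in this subsection are standard (compare \cite[Chapter 1]{Katz}). Let $U=(U_i)$ and $W=(W_i)$ be solutions of sizes $d$ and $d'$. Write $\Hom(U,W)$ for the space of matrices $Q$ with $QU_i=W_iQ$ for all $i$. For $d\times d'$ matrices, set $\partial_iY:=YW_i-U_iY$ and
$$\theta(X_1,\dots,X_k):=\begin{cases}\sum_iX_i&\text{for sums,}\\ \sum_iU_1\cdots U_{i-1}X_iW_{i+1}\cdots W_k&\text{for products.}\end{cases}$$

\begin{lemma}\label{linear}
Under the trace pairing, the annihilator of $\theta\bigl(\bigoplus_i\im\partial_i\bigr)$ is $\Hom(U,W)$.
\end{lemma}

\begin{proof}
For sums, use $\tr(Q\,\partial_iY)=\tr((W_iQ-QU_i)Y)$. For products, the same identity shows that $Q$ lies in the annihilator if and only if $W_{i+1}\cdots W_kQU_1\cdots U_i$ is independent of $i\in\{0,\dots,k\}$. Since $W_1\cdots W_k=I$, this means that $QU_1\cdots U_i=W_1\cdots W_iQ$ for all $i$.
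\end{proof}

\begin{cor}\label{rigidity}
Let $U$ be an irreducible $\bC$-solution over an algebraically closed field.
\begin{enumerate}[(a)]
\item The map that sends $(Q_i)\in\GL_n^k$ to $\sum Q_iU_iQ_i^{-1}\in\mathfrak{sl}_n$, or to $\prod Q_iU_iQ_i^{-1}\in\SL_n$, is smooth at the identity. Hence $X$ is smooth of dimension $n^2-1+2g$.
\item We have $g\geq0$. If $g=0$, every $\bC$-solution is conjugate to $U$.
\end{enumerate}
\end{cor}

\begin{proof}
The dimensions of the classes add up to $kn^2-\sum m_\iota^2=2n^2-2+2g$. Statement (a) follows from Lemma \ref{linear} with $W=U$. For any $\bC$-solution $W$, the maps $(\partial_i)_i$ and $\theta$ form a complex
$$\Mat_n\to\bigoplus_i\im\partial_i\to\Mat_n$$
of Euler characteristic $2-2g$. Thus $\dim\Hom(W,U)+\dim\Hom(U,W)\geq2-2g$. This gives (b), because a nonzero homomorphism between $U$ and $W$ is invertible.
\end{proof}

\subsection{A necessary condition in every characteristic}

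\begin{lemma}\label{necessary}
In any characteristic, the type of an irreducible solution over $\Fb$ belongs to $\Sigma$.
\end{lemma}

\begin{proof}
By Theorem \ref{known}, only products in positive characteristic need an argument. Let $O$ be the ring of Witt vectors of $\Fb$. Lift each matrix of the solution to a conjugate over $O$ of a Jordan matrix with the same cells, whose eigenvalues are the Teichm\"uller lifts. The product of the determinants is still $1$. By Corollary \ref{rigidity}(a) and Hensel's lemma, the conjugating matrices can be chosen so that the product of the lifts is $I$. The lifted solution is irreducible, by Burnside's theorem and Nakayama's lemma. The Teichm\"uller map is injective and multiplicative, so the type and the set $R$ are unchanged. Theorem \ref{known} now applies.
\end{proof}

\section{The key surface}\label{surface}

In this section and the next, $\F$ is infinite. The constructions below commute with extensions of the base field.

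\subsection{Definition and basic facts}

For products, we may replace each $C_i$ with $t_iC_i$, where $t_i\in\F^*$ and $t_1\cdots t_k=1$. In this way we ensure the following condition.
\begin{enumerate}
\item[(N)] No two of the classes share an eigenvalue. Moreover, if non-negative integers $\mu_{i,\xi}$ have sum $kd$ with $d\leq n$ an integer, and $\prod\xi^{\mu_{i,\xi}}=1$, then $\sum_\xi\mu_{i,\xi}=d$ for every $i$.
\end{enumerate}
Indeed, there are finitely many ways for (N) to fail, and each one prescribes the value at $(t_i)$ of a nontrivial character of the split torus $t_1\cdots t_k=1$.

Let $\pi:Y\to\PP^1$ be the total space of $\cO(k-2)$. It contains an affine plane $\A^2$, with coordinate $z$ on the base and $w$ on the fibres. Let $\overline Y=Y\cup S$ be the corresponding ruled surface, where $S$ is the section at infinity. Denote by $\sigma$ the class of the zero section and by $\phi$ that of a fibre. Then
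$$\sigma^2=k-2,\qquad\sigma\cdot S=0,\qquad-K_{\overline Y}=2S+k\phi.$$
We define a section $v$ of $\pi^*\cO(k)$ on $Y$, with zero locus $B$, and a coordinate $u$ on $B$.
\begin{itemize}
\item \emph{Sums.} Choose distinct $t_1,\dots,t_k\in\F$, and set $v:=\prod(z-t_i)$ and $c_i:=\prod_{j\neq i}(t_i-t_j)$. Then $B$ is a union of $k$ lines. Near the $i$-th one, set $u:=w/c_i$. The divisor $2S+\overline B$ is anticanonical.
\item \emph{Products.} Set $v:=z^k+(-1)^k-zw$ and $u:=z$. Then $u$ identifies $B$ with $\A^1\smallsetminus\{0\}$. The closure $\overline B$ has class $S+k\phi$, so $S+\overline B$ is anticanonical.
\end{itemize}
In both cases, $B$ is a smooth curve in $\A^2$ which is closed in $Y$, and every component of $\overline B$ meets $S$.

An eigenvalue $\xi$ of $C_i$ determines the point $b_{i,\xi}\in B(\Fb)$ where $u=\xi$, taken on the $i$-th line in the case of sums. These points are distinct. At $b_{i,\xi}$, the functions $x:=u-\xi$ and $v$ are local coordinates on $Y$.

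For $1\leq r\leq n$, let $B_r\subset B$ be the finite subscheme defined by the $r$-th invariant factors of $C_1,\dots,C_k$, evaluated at $u$ (each on its own line, for sums). Let $\cI\subset\cO_{\overline Y}$ be the product of the ideals of $B_1,\dots,B_n$. It is defined over $\F$. If $\lambda_1\geq\dots\geq\lambda_n\geq0$ are the sizes of the Jordan cells of $C_i$ for $\xi$, then at $b_{i,\xi}$
$$\cI=\prod_{r=1}^n(v,x^{\lambda_r}).$$
Finally, let $\cA$ be the affine space over $\F$, possibly empty, of all polynomials
$$f=w^n+a_1(z)w^{n-1}+\dots+a_n(z),\qquad\deg a_r\leq r(k-2),$$
that lie in $\cI$.

\subsection{The spectral sheaf of a solution}

To a solution $(A_i)$ of size $d$ we attach a matrix polynomial $\Phi(z)$:
\begin{align}
\Phi(z)&=\sum_iA_i\prod_{j\neq i}(z-t_j)&&\text{for sums,}\label{phisum}\\
(z-A_1)\cdots(z-A_k)&=z^k+(-1)^k-z\,\Phi(z)&&\text{for products.}\label{phiprod}
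\end{align}
The equation satisfied by the $A_i$ says exactly that $\Phi$ is a polynomial of degree at most $k-2$. Let $\cF_\Phi$ be the sheaf on $Y$ with $\pi_*\cF_\Phi=\cO^d$ on which $w$ acts as $\Phi$. Over $\A^2$ it is the cokernel of $w-\Phi$. Set $f_\Phi:=\det(w-\Phi)$.

\begin{lemma}\label{nonempty}
For a $\bC$-solution, $f_\Phi$ belongs to $\cA$.
\end{lemma}

\begin{proof}
The $\cO_B$-module $\cF_\Phi/v\cF_\Phi$ is a direct sum of $k$ spaces on which $u$ acts as $A_1,\dots,A_k$. For sums, this is because $\Phi(t_i)=c_iA_i$. For products, $v$ acts as $(z-A_1)\cdots(z-A_k)$, and the cokernels of the factors have disjoint supports.

Hence, over the discrete valuation ring of $B$ at $b_{i,\xi}$, the matrix $w-\Phi$ is equivalent to $\operatorname{diag}(x^{\lambda_1},\dots,x^{\lambda_n})$. Lift this equivalence to the local ring of $Y$. We obtain a matrix whose $r$-th row has its entries in $(v,x^{\lambda_r})$. Its determinant lies in $\cI$.
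\end{proof}

\subsection{Curves on the blown-up surface}

We now work over $\Fb$. Let $\rho:Z\to\overline Y$ be obtained by blowing up once for each index $(i,\xi,j)$: first at $b_{i,\xi}$, and then repeatedly at the point above it on the strict transform of $B$. Let $E_{i,\xi,j}$ be the total transform of the $j$-th exceptional curve above $b_{i,\xi}$. Let $D$ be the strict transform of our anticanonical divisor. It is anticanonical on $Z$, and its components are $S$ and those of the strict transform $B'$ of $\overline B$. On $Z\smallsetminus D$, the divisor of $v$ is $\sum_\iota E_\iota$.

The substitution $v=xv_1$ and an induction on $j$ show that, above $b_{i,\xi}$,
\begin{equation}\label{ideal}
(v,x^j)\,\cO_Z=\cO_Z(-E_{i,\xi,1}-\dots-E_{i,\xi,j})
\end{equation}
for every index $(i,\xi,j)$.

We identify $\beta=(d;(m_\iota))\in\Lambda$ with the class $d\sigma-\sum m_\iota E_\iota$. This class is orthogonal to every component of $D$, and $\beta^2=2g(\beta)-2$. By \eqref{ideal}, the class of $\cI\cO_Z$ is $\alpha-n\sigma$.

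On a smooth surface, a product of integrally closed ideals is integrally closed \cite[Appendix 5]{ZS}. So $\cI$ and its powers are integrally closed. In particular, $\rho_*(\cI\cO_Z)=\cI$. Thus $\cA(\Fb)$ is the set of divisors of the linear system $|\alpha|$ that do not meet $S$. We write $\Gamma_f$ for the divisor attached to $f$. A component of $B'$ meets $S$, so it is not contained in $\Gamma_f$. As it is orthogonal to $\alpha$, it misses $\Gamma_f$. Therefore $\Gamma_f\subset Z\smallsetminus D$.

\begin{lemma}\label{curves}
Let $\Gamma\subset Z\smallsetminus D$ be an integral projective curve with $d:=\Gamma\cdot\phi\leq n$. Its class $\beta$ belongs to $\Lambda$. Either $\beta$ is an internal root, or $d\geq1$ and $\Gamma$ is not exceptional. The arithmetic genus of $\Gamma$ and the dimension of $|\Gamma|$ are both equal to $g(\beta)$.
\end{lemma}

\begin{proof}
The exceptional curves that miss $D$ are the $E_{i,\xi,j}-E_{i,\xi,j+1}$, whose classes are the internal roots. Suppose that $\Gamma$ is not exceptional. It misses $S$, so its class is $d\sigma-\sum m_\iota E_\iota$ with $d\geq1$ and $m_\iota\geq0$. For sums, orthogonality to the components of $B'$ says that this class lies in $\Lambda$.

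For products, let $f=w^d+\cdots$ be the equation of $\rho(\Gamma)$. The restriction of $z^df$ to $B$ is obtained by substituting $w=(z^k+(-1)^k)/z$. It is a monic polynomial in $z$ of degree $kd$, with constant term $(-1)^{kd}$. Since $\Gamma$ misses $B'$, its roots are the eigenvalues $\xi$ of the $C_i$, with multiplicities $\sum_jm_{i,\xi,j}$. Their product is $1$, so $\beta\in\Lambda$ by (N).

As $\Gamma$ misses $D$, adjunction gives $\omega_\Gamma=\cO_\Gamma(\Gamma)$. So the arithmetic genus is $g(\beta)$. Since $H^1(\cO_Z)=0$, we get $\dim|\Gamma|=h^0(\omega_\Gamma)=g(\beta)$.
\end{proof}

An \textbf{$\F$-model} of $\Gamma$ is a curve over $\F$ with a morphism to $Y$ that becomes $\rho:\Gamma\to Y$ over $\Fb$.

\begin{lemma}\label{model}
If $f\in\cA(\F)$ and $\Gamma_f$ is integral, then the blow-up of the curve $\{f=0\}\subset Y$ along $\cI$ is an $\F$-model of $\Gamma_f$.
\end{lemma}

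\begin{proof}
Blowing up commutes with extension of scalars, so we work over $\Fb$. The blow-up $Z'$ of $\overline Y$ along $\cI$ is normal, because the powers of $\cI$ are integrally closed. The morphism $Z\to Z'$ contracts exactly the exceptional curves orthogonal to $\alpha$, and it is an isomorphism elsewhere. The curve $\Gamma_f$ misses those curves. So it maps isomorphically onto the strict transform of $\{f=0\}$ in $Z'$.
\end{proof}

\subsection{From line bundles to solutions}

Let $\Gamma$ be as in Lemma \ref{curves}, with $d\geq1$. It is finite and flat of degree $d$ over $\PP^1$, and we still write $\pi$ for this map. Set $H:=\pi^*\cO(1)$. The divisor of $v$ on $\Gamma$ is $G_1+\dots+G_k$, where $G_i$ lies above the points $b_{i,\xi}$. Each $G_i$ has degree $d$.

We call a line bundle $\cL$ of degree $g(\beta)-1+d$ on $\Gamma$ \textbf{good} if
$$H^0\bigl(\Gamma,\ \cL\otimes H^{i-1}(-G_1-\dots-G_i)\bigr)=0$$
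for $i=0$ in the case of sums, and for $0\leq i<k$ in the case of products. These twists have degree $g(\beta)-1$. A general line bundle of that degree has no sections: start from a bundle of large degree and subtract general points. So the good bundles form a dense open subset of $\Pic^{g(\beta)-1+d}(\Gamma)$.

\begin{prop}\label{construct}
For every good $\cL$, there is an irreducible solution of type $\beta$ with $\cF_\Phi\simeq\rho_*\cL$. If $\cL$ comes from a line bundle on an $\F$-model of $\Gamma$, then this solution can be taken over $\F$.
\end{prop}

\begin{proof}
If a model is given, all the constructions below are performed on it. The bundle $V:=\pi_*\cL$ has rank $d$, and $V(-1)$ has no cohomology. Hence $V\simeq\cO^d$. In such a trivialization, $w$ acts as a matrix polynomial $\Phi$ of degree at most $k-2$, and $\cF_\Phi=\rho_*\cL$.

Let $M_i:=H^0(\cL|_{G_i})$, a space of dimension $d$ on which $u$ acts. By \eqref{ideal}, we have over $\Fb$
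\begin{equation}\label{jordan}
\dim M_i/(u-\xi)^jM_i=\Gamma\cdot(E_{i,\xi,1}+\dots+E_{i,\xi,j})=m_{i,\xi,1}+\dots+m_{i,\xi,j}.
\end{equation}
Since $\sum_{\xi,j}m_{i,\xi,j}=d$, the actions of $u$ on $M_1,\dots,M_k$ form a tuple of type $\beta$.

For sums, set $A_i:=\Phi(t_i)/c_i$. This matrix represents $u$ on $M_i$. Lagrange interpolation gives \eqref{phisum}, and then $\sum A_i=0$ because $\deg\Phi\leq k-2$.

For products, set $V_i:=\pi_*\cL(-G_1-\dots-G_i)$. We obtain a chain
$$V=V_0\supset V_1\supset\dots\supset V_k,$$
in which $V_k$ is the image of $v:V(-k)\to V$. Since $\cL$ is good, $V_i\simeq\cO(-i)^d$ for all $i$. So the inclusion $V_i\subset V_{i-1}$ is given by a matrix polynomial of degree $1$. Its leading coefficient is invertible, because $G_i$ does not lie above $z=\infty$. Changing the trivializations of $V_1,\dots,V_k$ in turn, we bring it to the form $z-A_i$. As $V_{i-1}/V_i\simeq M_i$, the matrix $A_i$ represents $u$ on $M_i$.

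Both sides of \eqref{phiprod} now define isomorphisms from $\cO(-k)^d$ onto $V_k$. So they differ by a constant matrix. Both are monic, so they are equal. Setting $z=0$ gives $A_1\cdots A_k=I$.

In both cases, $\cF_\Phi$ has rank one on the integral curve $\rho(\Gamma)$. So $f_\Phi$ is the equation of that curve, and it is irreducible over $\Fb$. A common nontrivial invariant subspace of the $A_i$ would be invariant under $\Phi$ and would yield a factorization of $f_\Phi$. Hence the solution is irreducible.
\end{proof}

\subsection{Existence of integral spectral curves}

\begin{prop}\label{integral}
Assume that there is an irreducible $\bC$-solution over $\Fb$. Then $\cA$ has dimension $g$, and the set $\cU$ of all $f\in\cA(\Fb)$ such that $\Gamma_f$ is integral is open and dense.
\end{prop}

\begin{proof}
By Lemma \ref{nonempty}, $\cA$ is nonempty. A section of $\cO_Z(\alpha)$ that vanishes on $D$ has no term in $w^n$, so it can be added to any element of $\cA$. As $\alpha\cdot\phi>0$, we have $h^2(\alpha-D)=h^0(-\alpha)=0$. By the Riemann--Roch theorem,
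$$\dim\cA\geq h^0(\alpha-D)\geq1+\tfrac12\alpha^2=g.$$

Suppose that no $\Gamma_f$ is integral. Then each $\Gamma_f$ is a sum of two or more integral curves $\Gamma_s\subset Z\smallsetminus D$, not necessarily distinct. By Lemma \ref{curves} and Proposition \ref{construct}, the class $\beta_s$ of $\Gamma_s$ is an internal root or the type of an irreducible solution. So $\beta_s\in R$, by Lemma \ref{necessary}. The same lemma gives $\alpha\in\Sigma$, whence
$$\sum_s\dim|\Gamma_s|=\sum_sg(\beta_s)<g.$$
There are only finitely many decompositions of $\alpha$ into positive roots. Thus $\cA$ is covered by finitely many sets of dimension less than $g$, which is absurd.

So $\cU$ is nonempty. It is open, since geometric integrality is an open condition in flat projective families. Finally, $\cA$ is open in $|\alpha|$, which has dimension $g$ by Lemma \ref{curves}.
\end{proof}

\section{Irreducible solutions}\label{irred}

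Until Section \ref{corsec}, we assume that there is an irreducible $\bC$-solution over $\Fb$.

\subsection{The rigid case}

\begin{proof}[Proof of Theorem \ref{main}(b)]
Here $\cA$ consists of a single polynomial $f$, which has coefficients in $\F$. Let $\Gamma$ be the $\F$-model of $\Gamma_f$ from Lemma \ref{model}. It is geometrically integral of arithmetic genus $0$, so it is a smooth conic. Let $\cH$ be its quaternion algebra. Recall that $\F'$ splits $\cH$ if and only if $\Gamma(\F')\neq\emptyset$, and that this holds as soon as $\Gamma_{\F'}$ has a divisor of odd degree.

If $P\in\Gamma(\F')$, then $\cO((n-1)P)$ is good, since its relevant twists have degree $-1$. Proposition \ref{construct} gives a $\bC$-solution over $\F'$.

Conversely, take a $\bC$-solution over $\F'$. By Corollary \ref{rigidity}, over an algebraic closure it is conjugate to the solution attached to a line bundle of degree $n-1$. So it is irreducible. Moreover, $\cF_\Phi$ is torsion-free of rank one on $\{f=0\}$, and it is stable under $\rho_*\cO_\Gamma$, as can be checked after extending the scalars. Hence $\cF_\Phi$ is the direct image of a line bundle of degree $n-1$ on $\Gamma_{\F'}$. As $H$ has degree $n$, there is a divisor of degree $1$.

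Finally, let $A\in C_i$ and $r\in\F[t]$. By \eqref{jordan}, the subscheme of $G_i$ defined by $r(u)$ has length $\dim\Ker r(A)$. If this number is odd, $\Gamma$ has a divisor of odd degree.
\end{proof}

\subsection{Two lemmas on Jacobians}

\begin{lemma}\label{abel}
Let $g\geq1$, let $f\in\cU$ and set $\Gamma:=\Gamma_f$. Consider the map
$$(P_1,\dots,P_g)\mapsto\cO(a_1P_1+\dots+a_gP_g)$$
on tuples of smooth points, where the $a_s$ are fixed integers. It dominates a component of $\Pic(\Gamma)$ in each of the following cases:
\begin{enumerate}[(a)]
\item no $a_s$ is zero in $\F$;
\item $(a_1,\dots,a_g)=(1,\dots,1,n)$, and $\Pic^0(\Gamma)$ is not killed by $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The transpose of the differential sends $\omega\in H^0(\omega_\Gamma)$ to $(a_s\,\omega(P_s))_s$. It is injective for general points.

(b) Let $\Theta$ be the closure of the set of classes $P_1+\dots+P_{g-1}$. It is irreducible, and it has dimension $g-1$ by (a). If our map is not dominant, all the translates $\Theta+nP$ equal the closure of its image. The classes $P-P'$ generate $\Pic^0(\Gamma)$, so $\Theta+\eta=\Theta$ for some nonzero $\eta=n(P-P')$.

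Now $h^0(\omega_\Gamma-\eta)=g-1$. Hence $\omega_\Gamma-\eta-P_1-\dots-P_{g-1}$ has no sections for general points. By duality and Riemann--Roch, neither has $\eta+P_1+\dots+P_{g-1}$. This is a contradiction, since every element of $\Theta$ has a nonzero section.
\end{proof}

\begin{lemma}\label{genus}
For products, if $g\geq1$ then some $\Gamma_f$ with $f\in\cU$ is not a rational curve.
\end{lemma}

\begin{proof}
Assume the contrary, and take a line in $\cA$ that meets $\cU$. Its generic member is a geometrically rational curve over a field $\Fb(s)$. This curve maps into $Z\smallsetminus D$, and its function field is $\Fb(Z)=\Fb(z,v)$. So, for some finite extension $L$ of $\Fb(s)$, there is a morphism $\PP^1_L\to Z\smallsetminus D$ that makes $L(t)$ a finite extension of $\Fb(z,v)$.

Choose a prime $\ell\neq\car(\F)$ that does not divide the degree of this extension. The symbol algebra $(z,v)_\ell$ is a division algebra of degree $\ell$ over $\Fb(z,v)$, so it is not split by $L(t)$.

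On $Z\smallsetminus D$, the zeros and poles of the functions $z$ and $v$ lie on the fibre $z=0$, on the fibre $z=\infty$, and on the exceptional curves. Along these curves, the respective functions $v$, $v/z^k$ and $z$ are nonzero constants. So all the residues of $(z,v)_\ell$ vanish. By purity, its class comes from $\Br(Z\smallsetminus D)$. Its pull-back then lies in $\Br(\PP^1_L)=\Br(L)$, which is zero by Tsen's theorem. This is a contradiction.
\end{proof}

\subsection{The non-rigid case}

\begin{proof}[Proof of Theorem \ref{main}(a)]
Here $g\geq1$. Write $\cA=f_0+\operatorname{span}(\psi_1,\dots,\psi_g)$, where $f_0$ and the $\psi_r$ have coefficients in $\F$. Let $P=(P_1,\dots,P_g)\in(\A^2)^g$ satisfy $\det(\psi_r(P_s))\neq0$. Exactly one $f\in\cA$ vanishes at all the $P_s$. By Cramer's rule, it is a regular function of $P$, defined over $\F$.

Let $\cP$ be the open subset of $(\A^2)^g$ where, in addition, $f\in\cU$ and the $P_s$ are smooth points of $\{f=0\}$ outside $B$. The $\psi_r$ have degree less than $n$ in $w$, so they are linearly independent on $\Gamma_f$ for each $f\in\cU$. Thus the fibre of $\cP$ above $f$ is a dense open subset of $(\Gamma_f)^g$. In particular, $\cP$ is nonempty.

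If $P\in\cP$ has its coordinates in $\F$, then $f\in\cA(\F)$, and the $P_s$ are smooth rational points of the $\F$-model of $\Gamma_f$. We need a good line bundle on this model.

\vskip2mm\noindent
\textbf{Case 1. For some $f\in\cU$, the group $\Pic^0(\Gamma_f)$ is not killed by $n$.} Set
$$\cL_P:=\cO(P_1+\dots+P_{g-1}+nP_g).$$

\noindent
\textbf{Case 2. $g\geq2$ and $\car(\F)\neq2$.} Set
$$\cL_P:=H\otimes\cO(P_1+\dots+P_{g-2}+2P_{g-1}-P_g).$$

In either case, $\cL_P$ has degree $g-1+n$. By Lemma \ref{abel}, it is good for some $P\in\cP$. By semicontinuity, it is good on a dense open subset of $\cP$. The $\F$-points are dense in that subset, and each of them yields an irreducible $\bC$-solution over $\F$ by Proposition \ref{construct}.

For products, Case 1 always holds. Indeed, by Lemma \ref{genus}, some $\Pic^0(\Gamma_f)$ maps onto a nonzero abelian variety.

For sums with $\car(\F)\notin\{2,3\}$, Case 2 holds unless $g=1$. If $g=1$, then $\alpha^2=0$, so $|\alpha|$ is a pencil without base points. Its generic fibre is a regular and geometrically integral curve of arithmetic genus $1$. By Tate's theorem \cite{Tate}, such a curve is smooth outside characteristics $2$ and $3$. So Case 1 holds. Only the following situation remains.

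\vskip2mm\noindent
\textbf{Case 3. $\F$ is perfect, and every $\Pic^0(\Gamma_f)$ with $f\in\cU$ is killed by $n$.}
Take any $\F$-point of $\cP$, and let $\Gamma$ be the corresponding model. The smooth connected group $\Pic^0_{\Gamma/\F}$ has no nonzero abelian quotient, so it is affine. Since $\F$ is infinite and perfect, its $\F$-points are dense \cite[Corollary 18.3]{Borel}. As $\Gamma$ has a smooth rational point, $\Pic^{g-1+n}_{\Gamma/\F}$ is isomorphic to $\Pic^0_{\Gamma/\F}$, and its $\F$-points come from line bundles on $\Gamma$. One of these is good, and Proposition \ref{construct} applies.

\vskip2mm
In all three cases, the polynomials $f_\Phi=f$ so obtained are dense in $\cA$. Conjugate solutions have the same $f_\Phi$, so we get infinitely many conjugacy classes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unirat}]
We are in Case 1 or in Case 2. Apply the construction over the function field of $(\A^2)^g$, to the generic point, and then conjugate the resulting solution. This gives a rational map
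$$(\A^2)^g\times\PGL_n\dashrightarrow X$$
defined over $\F$.

The conjugacy class of the solution determines $f$ and $\rho_*\cL_P$. It therefore determines $\cL_P$, because $\Gamma_f\to\rho(\Gamma_f)$ is finite and birational. By Lemma \ref{abel}, the pair $(f,\cL_P)$ determines a general $P$ up to finitely many choices. Also, $\PGL_n$ acts freely on $X$. So the image has dimension $2g+n^2-1$. By Corollary \ref{rigidity}(a), its closure is a component of $X$.
\end{proof}

\subsection{Number fields and finite fields}\label{corsec}

\begin{proof}[Proof of Corollary \ref{hasse}]
(a) An irreducible $\bC$-solution over one completion yields one over $\Fb$, by the Nullstellensatz. A quaternion algebra over a number field is split if it is split over every completion. So Theorem \ref{main} applies.

(b) Suppose that there are counterexamples over infinitely many finite fields, and take a nonprincipal ultraproduct of those fields. It is infinite and perfect, and every conic over it has a point. Irreducibility is a first-order condition, by Burnside's theorem. By elimination of quantifiers, so is the existence of an irreducible solution over the algebraic closure. We thus get a counterexample over the ultraproduct, contradicting Theorem \ref{main}.
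\end{proof}

\section{Solutions that may be reducible}\label{red}

\subsection{Closures of classes}

\begin{proof}[Proof of Theorem \ref{closure}]
By the usual dominance description of the closure of a class, a tuple of type $\alpha'$ lies in the closures of the $C_i$ if and only if $\alpha-\alpha'$ is a sum of internal roots.

Consider an irreducible solution of type $\beta$ over a finite extension $L\subset\Fb$ of $\F$. Then $\F_\beta\subset L$. Restrict the scalars to $\F$. Over $\Fb$, the result is the direct sum of the $[L:\F]$ conjugates of the solution. So its type is $[L:\F_\beta]$ times the sum of the orbit of $\beta$.

By Theorem \ref{main} over $\F_\beta$, such a solution exists with $[L:\F_\beta]=c_\beta$. Hence every $\widehat\beta$ is the type of a solution over $\F$. Taking direct sums proves that the condition is sufficient.

Conversely, take a solution over $\F$ in the closures. The direct sum of its composition factors over $\F$ is another one. Let $V$ be one of those factors, and let $L$ be a maximal subfield of its division algebra of endomorphisms. Then $V$ is an irreducible solution over $L$, of some type $\beta$. If $c_\beta=2$, then $L$ splits a quaternion division algebra over $\F_\beta$, so $[L:\F_\beta]$ is even. In every case, the type of $V$ over $\F$ is a multiple of $\widehat\beta$.
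\end{proof}

\subsection{Large classes}

\begin{proof}[Proof of Theorem \ref{large}]
The condition on traces or determinants is clearly necessary, and we assume it. The first entry of $\alpha$ for the class $C_i$ is $\nu_i$. So the inner product of $\alpha$ with $\epsilon_0$ is $2n-\sum(n-\nu_i)\leq0$. Its inner products with the other simple roots are non-positive, by our choice of order. Thus $\alpha$ is an imaginary root in the fundamental region. In particular, $g\geq1$ and $\alpha\in R$.

If $\alpha\in\Sigma$, Theorems \ref{known} and \ref{main} give the result. Assume that $\alpha\notin\Sigma$. By \cite[Section 5]{CB03}, a vector in the fundamental region of a star-shaped diagram satisfies the strict inequality for all its nontrivial decompositions into positive roots, with two families of exceptions. In both, $h\geq2$ and $\delta$ is the minimal imaginary root of an affine diagram.

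\vskip2mm\noindent
\textbf{Case 1. The diagram is affine and $\alpha=h\delta$.}
Let $l\geq1$ be minimal with $l\delta\in R$. Then $l$ divides $h$. A nontrivial decomposition of $l\delta$ in $R$ involves only real roots, so $l\delta\in\Sigma$. The type $l\delta$ is Galois invariant, and $g(l\delta)=1$. Hence there is a solution of type $l\delta$ over $\F$. We take the direct sum of $h/l$ copies of it.

\vskip2mm\noindent
\textbf{Case 2. $\alpha=h\delta+\epsilon$, where $\epsilon$ is the simple root at one new vertex, attached to an extending vertex.}
Let $a(\gamma)$ be the coefficient of $\gamma$ at that extending vertex, and set $q:=1-g(\cdot)$. For $\gamma$ supported on the affine diagram, we have $g(\gamma+\epsilon)=a(\gamma)-q(\gamma)$ and $q(\gamma)\geq0$. In particular, $g(\alpha)=h$. A positive affine root $\beta$ satisfies $g(\beta)\leq a(\beta)$, with equality only if $\beta=\delta$ or $a(\beta)=0$.

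Take a nontrivial decomposition of $\alpha$ in $R$ whose values of $g$ add up to at least $h$. One term has the form $\gamma+\epsilon$, and the others are affine roots. All the above inequalities must be equalities. So $\gamma\in\Z\delta$, and each other term equals $\delta$ or satisfies $a=0$. The terms of the latter kind add up to a multiple of $\delta$ with $a=0$, so there are none. Hence $\delta\in R$, and then $\epsilon\in R$.

For the class that carries the new vertex, say $C_{i_0}$, the entries of $\alpha$ are $h,\dots,h,h-1,1$. Since $\epsilon\in R$, the last two indices have the same eigenvalue $\xi$; write them $(i_0,\xi,r)$ and $(i_0,\xi,r+1)$. No other eigenvalue of $C_{i_0}$ has an entry $1$, so $\xi\in\F$. It follows that $\delta$ is Galois invariant. The Jordan cells of $C_{i_0}$ for $\xi$ have sizes $r+1$, $r$ (taken $h-2$ times) and $r-1$. The corresponding class of type $\delta$ has a single cell for $\xi$, of size $r$.

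We have $\delta\in\Sigma$ and $g(\delta)=1$. By Theorems \ref{known} and \ref{main}, there are two non-conjugate irreducible solutions $U$ and $W$ of type $\delta$ over $\F$. The module $\F[t]/(t^{r+1})\oplus\F[t]/(t^{r-1})$ is an extension of $\F[t]/(t^r)$ by itself, the submodule being generated by $(t,1)$. So we can choose matrices $X_i$ over $\F$, with $X_i=0$ for $i\neq i_0$, such that the tuple of matrices
$$\begin{bmatrix}U_i&X_i\\0&W_i\end{bmatrix}$$
has type $2\delta+\epsilon$. Replacing $X_i$ with $X_i+\partial_iY_i$ does not change the similarity classes. Since $\Hom(U,W)=0$, Lemma \ref{linear} lets us choose the $Y_i$ over $\F$ so that
$$\theta(X_1+\partial_1Y_1,\dots,X_k+\partial_kY_k)=0.$$
The tuple is then a solution. Its direct sum with $h-2$ copies of $U$ is a $\bC$-solution over $\F$.
\end{proof}

\end{document}
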